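# Lifshitz points and plane-wave superfluidity in mass-imbalanced Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when the mean-field phase diagram of a Fermi mixture contains a Lifshitz point, and which phase emerges from it. A sum rule between the Landau coefficients excludes a Lifshitz point for equal masses at every interaction strength. For mass ratios up to 10 it also excludes one for a light majority, at unitarity and on the whole BCS side. With a heavy majority, any mass imbalance produces a Lifshitz point at sufficiently weak coupling, and we obtain the multicritical mass ratio in this limit. We also prove that the unitary ⁶Li-⁴⁰K mixture has a Lifshitz point. Near these points a single plane wave minimizes the full nonlocal thermodynamic potential among all periodic and quasiperiodic pairing fields of small amplitude. The inhomogeneous phase that emerges there has uniform densities and is not a supersolid.

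## I. Introduction

When the Fermi spheres of two attracting species are mismatched, the continuous transition to the uniform superfluid can end in two ways. At a tricritical point the quartic Landau coefficient vanishes and the transition becomes first order. At a Lifshitz point the gradient coefficient vanishes and the pairs acquire momentum. They may then form the plane wave of Fulde and Ferrell (FF) [1], the standing wave of Larkin and Ovchinnikov (LO) [2], or a more complicated crystal. In particle-hole symmetric BCS theory the two points coincide [3,4].

Baarsma, Gubbels and Stoof [5,6] found numerically that the unitary mixture has a Lifshitz point for a heavy majority once the mass ratio exceeds 4.22. They interpreted it as an instability towards a supersolid and left the structure of that phase open. They also reported a Lifshitz point for equal masses at weak coupling, and expected one for a light majority. A later comparison of several trial states concluded that the LO phase emerges from the Lifshitz point of the ⁶Li-⁴⁰K mixture [7].

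Further numerical phase diagrams are given in Refs. [8,9], and Ref. [10] derives a criterion for a Lifshitz point at zero temperature. For equal masses, stiffness and amplitude stability have been compared in Refs. [11–14], with numerical evidence that amplitude stability is lost first. A first-order transition has recently been proved in the translation-invariant theory [15]. To our knowledge, neither the ordering of the two points at general coupling nor the competition between all crystal structures has been settled.

Here we address both questions analytically. Our main result is that the phase adjoining the Lifshitz point is exactly the FF plane wave, contrary to Ref. [7]. For a local quartic Landau functional, the preference for a helix is well known from magnetism [16]. We establish it for the microscopic functional, to all orders in the field and its gradients and uniformly over all lattices. The hypotheses of this result are verified at weak coupling for every mass imbalance, and at unitarity for the ⁶Li-⁴⁰K mixture.

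Sec. II sets up the mean-field theory and derives the sum rule, and Sec. III contains the results. Their limitations are discussed in Sec. IV. The longer estimates are in the appendices.

## II. Mean-field theory

### A. Thermodynamic potential

We use the three-dimensional zero-range model of Ref. [6], with light ($+$) and heavy ($-$) atoms, mass ratio $r=m_-/m_+\ge1$, scattering length $a$ and temperature $T>0$. Our units are $\hbar=k_B=2m=1$, where $m$ is twice the reduced mass. We define

$$\delta=\frac{r-1}{r+1}=\sin\vartheta,\qquad c=\cos\vartheta,\qquad M=m_++m_-=c^{-2}.$$

With $\mu_\pm=\mu\pm h$ and $H=h-\delta\mu$, the dispersions are $\xi_\pm=(1\pm\delta)(k^2-\mu)\mp H$.

The pairing field $\Delta(\mathbf x)$ is continuous and either periodic, with any lattice, or quasiperiodic. Its Fourier coefficients are $\Delta_{\mathbf k}$. We write $\langle\cdot\rangle$ for the spatial average and $\|f\|^2=\langle|f|^2\rangle$. Relative to the normal state, the thermodynamic potential density is

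$$\Omega[\Delta]=\sum_{\mathbf k}\alpha(k)|\Delta_{\mathbf k}|^2+\sum_{j\ge2}\frac{(-1)^j}{j}\,T\sum_\omega\mathrm{tr}\,(G_+\Delta G_-\Delta^*)^j. \tag{1}$$

Here $G_\pm=(\xi_\pm\mp i\omega)^{-1}$, the sum is over fermionic Matsubara frequencies, and tr is the trace per volume. The series converges for small $\sup|\Delta|$, as shown in Appendix C. The quadratic coefficient is

$$\alpha(q)=-\frac1{8\pi a}+\int\!\frac{d\mathbf k}{(2\pi)^3}\left[\frac1{2k^2}-\frac{1-N_+-N_-}{2k^2+q^2/2M-2\mu}\right], \tag{2}$$

with the Fermi functions $N_\pm$ taken at the momenta $m_\pm\mathbf q/M\pm\mathbf k$. Dropping these functions gives

$$8\pi\alpha(q)>\sqrt{q^2/4M-\mu}-1/a\qquad\text{for }q^2\ge4M\mu. \tag{3}$$

In particular, a continuous transition with $1/a\le0$ requires $\mu>0$.

### B. Landau coefficients

The Landau expansion reads $\alpha|\Delta|^2+\gamma|\nabla\Delta|^2+\frac12\beta|\Delta|^4+\dots$, with $\alpha=\alpha(0)$. We also need

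$$\chi=-(\partial\alpha/\partial\mu)_{h,T,a}=\partial(n_++n_-)/\partial|\Delta|^2.$$

For $\omega_n=(2n+1)\pi T>0$ we define, with principal square roots,

$$\kappa_\pm=\sqrt{\mu\pm\frac{H+i\omega_n}{1\pm\delta}},\qquad s_n=-i(\kappa_+-\kappa_-)=\frac{2(\omega_n-iH)}{c^2(\kappa_++\kappa_-)}. \tag{4}$$

In real space $G_\pm=e^{\pm i\kappa_\pm x}/4\pi(1\pm\delta)x$, so the Fourier transform of $G_+G_-$ is $\arctan(q/s_n)/4\pi c^2q$. Hence

$$\alpha(q)-\alpha=\frac{T}{2\pi c^2q}\int_0^q\!dp\,p^2\sum_{n\ge0}f_n(p),\qquad f_n(p)=\mathrm{Re}\frac1{s_n(s_n^2+p^2)}. \tag{5}$$

The quartic loop follows by differentiating $1/4\pi s_n$ with respect to $\kappa_+^2$ and $\kappa_-^2$. We obtain

$$\gamma=\frac{T}{6\pi c^2}\sum_{n\ge0}\mathrm{Re}\frac1{s_n^3},\quad
\beta=\frac{T}{4\pi c^4}\sum_{n\ge0}\mathrm{Re}\frac1{\kappa_+\kappa_-s_n^3},\quad
\chi=\frac{T}{2\pi c^2}\sum_{n\ge0}\mathrm{Re}\,\partial_\mu\frac1{s_n}. \tag{6}$$

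At fixed $h$ we have $\partial_\mu(\kappa_+^2+\kappa_-^2)=2/c^2$ and $(c\kappa_+\kappa_-)^2=\mu^2+(\omega_n-ih)^2$. Since $s_n^2=2\kappa_+\kappa_--\kappa_+^2-\kappa_-^2$, it follows that $c^2\partial_\mu s_n^{-1}=(1-\mu/\kappa_+\kappa_-)s_n^{-3}$. This is the sum rule

$$3M\gamma=2\mu\beta+\chi, \tag{7}$$

valid for all values of the parameters.

When $\mu>0$ we choose it as the unit of energy. A second representation then follows by writing the Fermi function as an average of step functions [17]. Let $\mathbb E$ denote the average over $X$ with density $1/4\cosh^2(X/2)$, and put

$$\eta=H+TX,\qquad k_\pm(\eta)=\Big[1\pm\frac{\eta}{1\pm\delta}\Big]_+^{1/2},\qquad L(k)=\frac12\ln\Big|\frac{k+1}{k-1}\Big|,$$

where $[t]_+=\max(t,0)$. The momentum integrals are now elementary and give $6\pi^2n_\pm=\mathbb E\,k_\pm^3$ and

$$4\pi^2\alpha=-\frac\pi{2a}+\mathbb E\sum_\pm\,[k_\pm-L(k_\pm)]. \tag{8}$$

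To find $\chi$ we use $\partial_\mu|_h=\partial_\mu|_H-\delta\,\partial_H$. At fixed $H$, the function $g=(1-N_+-N_-)/2(k^2-\mu)$ depends on $\mu$ only through $k^2-\mu$. A partial integration therefore gives $-4\pi^2\partial_\mu\alpha|_H=\int_0^\infty g\,dk$. Together with $\partial_\eta[k_\pm-L(k_\pm)]=k_\pm/2\eta$, this yields the principal-value average

$$8\pi^2\chi=\mathbb E\,Y(\eta),\qquad Y(\eta)=\sum_\pm\Big[L(k_\pm)+\frac{\delta\,k_\pm}{\eta}\Big]. \tag{9}$$

Convexity of $[1+t]_+^{3/2}$ implies $n_-\ge n_+$ at $H=0$, and $n_+-n_-$ increases strictly with $H$. Thus $H<0$ implies a heavy majority.

We will use Eq. (8) with its logarithmic singularity separated. For $k=[1+t]_+^{1/2}$ we write $k-L(k)=\frac12\ln|t|+W(t)$, where

$$W(t)=k-\ln(1+k)\quad(t\ge-1),\qquad W(t)=-\tfrac12\ln|t|\quad(t<-1).$$

This function obeys $0<W'\le\frac12$. With $y=-H/T$, $t_\pm=T/(1\pm\delta)$ and Euler's constant $\gamma_E$, we find

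$$4\pi^2\alpha=-\frac\pi{2a}+\ln\frac{\pi T}{2e^{\gamma_E}c}+U(y)+\sum_\pm\mathbb E\,W\big(t_\pm(X\mp y)\big). \tag{10}$$

Here $U$ is the usual pair-breaking function,

$$U(y)=\mathbb E\ln\Big|\frac{X+y}{X}\Big|=\sum_{n\ge0}\frac{2y^2}{(2n+1)[(2n+1)^2\pi^2+y^2]}.$$

### C. Regular Lifshitz points

A Lifshitz point is a solution of $\alpha=\gamma=0$ with $\beta>0$. If $\beta$ also vanishes, the point is multicritical. We call a Lifshitz point *regular* if $\alpha(q)\ge\text{const}\times\min(q^4,1)$ with a positive constant. No instability at a finite wavevector then precedes it.

To test regularity, let $\theta_n=\arg s_n$ and $Q_n=p^2/|s_n|^2$. Then

$$f_n(p)=\frac{\cos3\theta_n+Q_n\cos\theta_n}{|s_n|^3(1+2Q_n\cos2\theta_n+Q_n^2)}.$$

The difference $f_n(p)-f_n(0)/(1+Q_n)$ has the sign of $(Q_n+2\cos2\theta_n)(\cos\theta_n-\cos3\theta_n)$. Therefore

$$f_n(p)-\frac{f_n(0)}{1+Q_0}\ge\frac{f_n(0)\,(Q_0-Q_n)}{(1+Q_0)(1+Q_n)}\qquad\text{if }|\theta_n|\le\frac\pi4. \tag{11}$$

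When $\gamma=0$, the left-hand sides add up to the sum $\sum_nf_n(p)$ in Eq. (5).

## III. Results

### A. Equal masses and a light majority

**Result 1.** *Suppose that $r=1$, or that $r\le10$, $\mu>0$ and $n_+\ge n_-$. Then $\beta\ge0$ implies $\gamma>0$. There is thus neither a Lifshitz point nor a multicritical point.*

For $r=1$ we have $4\pi^2\chi=\int_0^\infty g\,dk>0$, because $g>0$. Eq. (7) then proves the claim for $\mu\ge0$.

For $r=1$ and $\mu<0$, regard $g$ as a function of $\varepsilon=k^2$. A uniform gap replaces $(\varepsilon-\mu)^2$ in $g$ by $(\varepsilon-\mu)^2+|\Delta|^2$, so $4\pi^2\beta=-\int d\varepsilon\sqrt\varepsilon\,g'/2(\varepsilon-\mu)$. Eq. (7) becomes

$$12\pi^2M\gamma=-\int_0^\infty\!d\varepsilon\,\frac{\varepsilon^{3/2}g'}{\varepsilon-\mu}=\int_0^\infty\!d\varepsilon\,g\,\frac{\sqrt\varepsilon\,(\varepsilon-3\mu)}{2(\varepsilon-\mu)^2}>0.$$

For $1<r\le10$, the assumption $n_+\ge n_-$ gives $H\ge0$. Appendix A shows that $\chi>0$ in this case, which completes the proof.

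Result 1 rules out the equal-mass Lifshitz and multicritical points reported in Ref. [6]. At weak coupling $\chi$ is only of order $\ln(1/T)$, while the natural scale of $\beta$ and $\gamma$ is $T^{-2}$, so the ordering of their zeros is numerically delicate. Result 1 also rules out the Lifshitz point expected there for a ⁶Li majority.

### B. Weak coupling and the multicritical point

**Result 2.** *For every $r>1$ and all sufficiently small $k_F|a|$ with $a<0$, there is a regular Lifshitz point with a heavy majority. Here $k_F^3=3\pi^2(n_++n_-)$. When $r$ is lowered at fixed weak coupling, this point becomes multicritical at a mass ratio $r_M$ given by*

$$\frac{r_M-1}{\sqrt{r_M}}\simeq A\Big(1+\frac{\pi}{4k_F|a|}\Big)e^{-\pi/2k_F|a|},\qquad A=\frac{16\,e^{\gamma_E-2-U(y_*)}}{\pi U'(y_*)}\approx1.53. \tag{12}$$

*The relative error is exponentially small, and $y_*\approx1.91$ is the familiar tricritical value of BCS theory.*

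We first locate the point. Let $T\to0$ with $0\le y\le2$. The sum $\kappa_++\kappa_-$ equals $2+O(\omega_n)$ for $\omega_n\le1$ and is $O(\sqrt{\omega_n})$ otherwise. Eq. (4) thus gives

$$T^3\sum_n\mathrm{Re}\,s_n^{-3}=c^6\,\Gamma(y)+O(T),\qquad\Gamma(y)=\sum_{n\ge0}\mathrm{Re}\,[(2n+1)\pi+iy]^{-3},$$

and the same estimate holds for the $y$ derivative.

Every term of $\Gamma'$ is negative for $0<y<\pi$, and $\Gamma(0)>0$. At $y=2$ the first term of $\Gamma$ is below $-0.0025$, while the others add up to less than $0.0017$. Hence $\Gamma$ has a simple zero $y_*$, and $\gamma$ vanishes on a continuous branch $y=y_*+O(T)$. This branch has $H<0$, and so a heavy majority.

On the branch we choose $a$ such that $\alpha=0$. Eq. (10) then gives

$$T=\frac{8c}\pi\,e^{\gamma_E-2-U(y_*)}\,e^{-\pi/2|a|}\,[1+O(T)],\qquad k_F=1+O(T), \tag{13}$$

so all sufficiently weak couplings occur.

Next we find the sign of $\beta$, which equals $-\chi/2$ by Eq. (7). Eq. (8) fixes $\mathbb E\sum_\pm L(k_\pm)=2+\pi/2|a|+O(T)$. Moreover, $(k_++k_--2)/\eta$ is bounded and $\mathbb E\,\eta^{-1}=-U'(y)/T$. Eq. (9) therefore yields

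$$8\pi^2\beta=\frac{\delta\,U'(y_*)}{T}-1-\frac{\pi}{4|a|}+O(\delta+T), \tag{14}$$

uniformly for bounded $r$. Since $U'(y_*)>0$, this is positive for any fixed $\delta>0$ at small $T$. Setting it to zero and inserting Eq. (13) gives Eq. (12).

It remains to prove regularity. For small $T$ we have $\mathrm{Re}\,\kappa_\pm^2>0$, so $|\arg(\kappa_++\kappa_-)|<\pi/4$. By Eq. (4), $|\theta_0|<\pi/4$, and for $n\ge1$ we have $|\theta_n|<\pi/3$ and $|s_n|\ge2|s_0|$. There is also a $T$-independent $\omega_*$ such that, for $n\ge1$ and $\omega_n\le\omega_*$, we have $|\theta_n|<\pi/9$ and $|s_n|$ is comparable to $\omega_n$.

We apply Eq. (11) to the terms with $\omega_n\le\omega_*$. For the other terms $|s_n|\gtrsim\sqrt{\omega_n}$, and the left-hand side of Eq. (11) is $O\big(|s_n|^{-3}Q_0/(1+Q_0)\big)$. With positive constants $C_i$ this gives

$$\sum_nf_n(p)\ge\frac{Q_0}{1+Q_0}\Bigg[\sum_{\omega_1\le\omega_n\le\omega_*}\frac{C_1}{\omega_n(\omega_n^2+p^2)}-\frac{C_2}{T}\Bigg].$$

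For $p^2\le4M$ the bracket is at least $[C_3\ln(1/T)-C_2]/T>0$. Eq. (3) covers larger wavevectors, and Result 2 follows.

Although Eq. (12) is controlled only at weak coupling, its extrapolation to unitarity gives $r_M\approx4.1$, close to the numerical value 4.22 [6].

### C. The unitary ⁶Li-⁴⁰K mixture

**Result 3.** *For $1/a=0$ and $6.6\le r\le6.7$ there is a regular Lifshitz point with a heavy majority and $0.21<T/\mu<0.42$. It is a limit of points in the unitary phase diagram with $\alpha=0$ and $\gamma<0$.*

The proof is in Appendix B. It constructs a region of the $(T,h)$ plane in which every Matsubara term of $\beta$ is positive, and across which both $\alpha$ and $\gamma$ change sign. This confirms the numerical finding of Refs. [5,6] and supplies the hypotheses for the next result.

### D. The phase below the Lifshitz point

For a plane wave $\sqrt\rho\,e^{i\mathbf q\cdot\mathbf x}$, Eq. (1) reduces to

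$$\Omega(\rho,q)=\alpha(q)\rho+\sum_{j\ge2}c_j(q)\rho^j,\qquad c_2(0)=\beta/2.$$

Let $(\rho_0,q_0)$ minimize this function for $0\le\rho\le\epsilon^2$. If $\rho_0=0$, we take $q_0$ to minimize $\alpha(q)$. For a general field we put

$$\rho(\mathbf x)=|\Delta|^2,\qquad w=\rho-\rho_0,\qquad\mathcal K=\sum_{\mathbf k}|\Delta_{\mathbf k}|^2\min\{(k^2-q_0^2)^2,1\}.$$

**Result 4.** *For every regular Lifshitz point there are constants $\epsilon,\nu>0$ and a neighborhood in $(T,\mu,h,1/a)$ in which all fields with $|\Delta|\le\epsilon$ obey*

$$\Omega[\Delta]-\Omega(\rho_0,q_0)\ge\nu\,\big(\|w\|^2+\mathcal K\big). \tag{15}$$

*The constants and the neighborhood do not depend on the lattice. Up to a constant phase, the only minimizers among these fields are $\sqrt{\rho_0}\,e^{i\mathbf q\cdot\mathbf x}$ with $|\mathbf q|=q_0$.*

Expanding around one plane wave cannot prove this. A low-energy field may turn its wavevector slowly in space, and so be far from every single plane wave. Instead we use the bilinears

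$$D_{\mathbf d}(\mathbf x)=\Delta(\mathbf x+\mathbf d/2)\,\Delta^*(\mathbf x-\mathbf d/2),$$

which are independent of $\mathbf x$ for a plane wave of any direction. With $\tau_{\mathbf z}f=f(\cdot+\mathbf z)-f$, we measure their variation by

$$\mathcal D=\sup_{\mathbf d,\mathbf z}\frac{\|\tau_{\mathbf z}D_{\mathbf d}\|}{(1+d+z)^5}.$$

Appendix C proves two estimates for small $\epsilon$:

$$\Omega[\Delta]\ge\sum_{\mathbf k}\alpha(k)|\Delta_{\mathbf k}|^2+\sum_{j\ge2}\big\langle\rho^{j-1}\,\mathrm{Re}\,\Delta^*c_j(|\nabla|)\Delta\big\rangle-C\mathcal D^2, \tag{16}$$

$$\mathcal D\le C\big(\Lambda\|w\|+\epsilon\Lambda^{-2}\sqrt{\mathcal K}\big)\qquad\text{if }0<\Lambda\le1\text{ and }q_0\le\Lambda/4. \tag{17}$$

It also shows that $c_j$ and its first two derivatives with respect to $k^2$ are bounded by $C^j$. Here and below, $C$ denotes constants that depend only on the Lifshitz point.

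To derive Eq. (15), define $E(k)=\alpha(k)+\sum_{j\ge2}c_j(k)\rho_0^{j-1}$, which is minimal at $q_0$. The first two terms on the right of Eq. (16) are identically equal to

$$\big\langle\Omega(\rho,q_0)\big\rangle+\sum_{\mathbf k}[E(k)-E(q_0)]|\Delta_{\mathbf k}|^2+\sum_{j\ge2}\big\langle(\rho^{j-1}-\rho_0^{j-1})\,\mathrm{Re}\,\Delta^*[c_j(|\nabla|)-c_j(q_0)]\Delta\big\rangle. \tag{18}$$

At the Lifshitz point itself, $\Omega(\rho,q)>0$ for $0<\rho\le\epsilon^2$ if $\epsilon$ is small. This follows from $\beta>0$ at small $q$ and from regularity elsewhere. As the neighborhood shrinks, continuity and Eq. (3) therefore give $\rho_0\to0$, and then $q_0\to0$. The three terms of Eq. (18) are now bounded as follows.

1. Let $\beta_L$ be the value of $\beta$ at the Lifshitz point. Then $\partial_\rho^2\Omega(\rho,q_0)\ge\beta_L/2$, so the first term is at least $\Omega(\rho_0,q_0)+\beta_L\|w\|^2/4$.
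2. By regularity, $E$ is uniformly convex in $k^2$ near zero and bounded below by a positive constant elsewhere, while $E(q_0)\to0$. The second term is thus at least $\nu_1\mathcal K$, with $\nu_1>0$ independent of $\epsilon$ and $\Lambda$.
3. By the Cauchy-Schwarz inequality, the modulus of the third term is at most $\sum_jjC^j\epsilon^{2j-3}\|w\|\sqrt{\mathcal K}\le C\epsilon\|w\|\sqrt{\mathcal K}$.

Combining these bounds with Eq. (17) gives

$$\Omega[\Delta]-\Omega(\rho_0,q_0)\ge\Big(\frac{\beta_L}4-C\Lambda^2\Big)\|w\|^2+\Big(\nu_1-\frac{C\epsilon^2}{\Lambda^4}\Big)\mathcal K-C\epsilon\|w\|\sqrt{\mathcal K}.$$

We choose first $\Lambda$, then $\epsilon$, and finally the neighborhood small enough. This proves Eq. (15).

A minimizer has $w=\mathcal K=0$, and hence $\mathcal D=0$. If $\rho_0>0$, the ratio $\Delta(\mathbf x+\mathbf d)/\Delta(\mathbf x)$ is then independent of $\mathbf x$. So $\Delta$ is a plane wave, and $\mathcal K=0$ fixes its wavenumber. This completes the proof of Result 4.

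Wherever $\alpha(0)\ge0>\min_q\alpha(q)$ in this neighborhood, uniform fields have $\Omega\ge0$ while some plane wave has $\Omega<0$. The minimizer is then an FF state with $q_0>0$. Such points exist arbitrarily close to the Lifshitz points of Results 2 and 3. Because the optimal amplitude and wavenumber are unique, they vary continuously, so the transitions to the normal gas and to the uniform superfluid are continuous.

The disagreement with Ref. [7] is visible already at leading order. Close to the Lifshitz point, a superposition of waves with $|\mathbf k|=q_0$ gains an energy proportional to $\langle\rho\rangle^2/\langle\rho^2\rangle$. The LO and cubic states therefore gain only $2/3$ and $2/5$ of the FF condensation energy.

## IV. Discussion and conclusion

The sum rule in Eq. (7) gives the Lifshitz point a thermodynamic meaning. For $\mu>0$, a zero of $\gamma$ has $\beta>0$ precisely when $\chi<0$, that is, when pairing lowers the total density. In a trap that acts equally on both species, the local-density approximation then places the Lifshitz point on the inner boundary of a superfluid shell. Equal masses never satisfy this condition, whereas any mass imbalance does at weak enough coupling.

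The phase that emerges from a regular Lifshitz point has uniform atomic densities. A search for density modulations would therefore miss it.

Our results have several limitations. Result 4 compares all fields below a fixed amplitude, so it does not exclude a strongly first-order transition to a state of large amplitude. The calculations of Ref. [7] found no such transition for ⁶Li-⁴⁰K. We have not determined how far the FF region extends, and LO or cubic phases may well occur at lower temperatures. Result 1 does not cover a light majority with $r>10$. Finally, all statements concern mean-field theory. Order-parameter fluctuations are expected to destroy the thermal Lifshitz point in an infinite isotropic gas [18], and we have not treated them.

## Appendix A: Light majority

We show that $\chi>0$ for $\mu=1$, $H\ge0$ and $r\le10$. Note that $Y(\eta)>0$ for $\eta>0$ in Eq. (9).

**Mass ratios $r\le3$.** For $H\ge0$, a value $\eta>0$ has at least the weight of $-\eta$. It thus suffices to show $Y(\eta)+Y(-\eta)>0$.

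Put $t=\eta/(1-\delta)$. In this sum, the terms $\delta k_+/\eta$ contribute a nonnegative amount. Since $\delta\le\frac12$, the terms $\delta k_-/\eta$ contribute at least

$$-\big(\sqrt{1+t}-[1-t]_+^{1/2}\big)/t\ge-2/\sqrt{1+t}.$$

All the $L$ terms are nonnegative, and $L(k_+(\eta))+L(k_-(-\eta))\ge2L(\sqrt{1+t})>2/\sqrt{1+t}$. The sum is therefore positive.

**Mass ratios $3\le r\le10$.** We first reduce the problem to $H=0$. The function $J(t)=L(\sqrt{1+t})-L([1-t]_+^{1/2})$ is nonnegative. It rises to $\ln(1+\sqrt2)<0.89$ at $t=1$ and decreases afterwards. Since $k_\pm(\eta)+k_\pm(-\eta)\ge\sqrt2$, we have for $\eta>0$

$$Y(\eta)-Y(-\eta)\ge\frac{2\sqrt2\,\delta}{\eta}+J\Big(\frac\eta{1+\delta}\Big)-J\Big(\frac\eta{1-\delta}\Big)>0.$$

Indeed, the difference of the $J$ terms is nonnegative for $\eta\ge1+\delta$, and otherwise the first term exceeds $0.94$.

The density of $\eta$ equals its value at $H=0$ multiplied by $R(\eta)/\cosh^2(H/2T)$, where

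$$R(\eta)=[1-\tanh(\eta/2T)\tanh(H/2T)]^{-2}.$$

For $\eta>0$ we have $R(\eta)-1\ge1-R(-\eta)\ge0$. Pairing $\eta$ with $-\eta$ therefore gives $\cosh^2(H/2T)\,\chi(H)\ge\chi(0)$.

At $H=0$ we use Eq. (6). Let $b_\pm=|\kappa_\pm|^2$ and $I_\pm=\sqrt{(b_\pm-1)/2}$, so that $b_-^2-1=r^2(b_+^2-1)$. Differentiating Eq. (4) at fixed $h$ gives

$$\mathrm{Re}\,\partial_\mu s_n^{-1}=\frac{c^2}{4\omega_n^2}\sum_\pm I_\pm\Big(1\pm2\delta+\frac1{b_\pm}\Big).$$

This is positive if

$$\frac{I_-}{I_+}\Big(2\delta-1-\frac1{b_-}\Big)<2\delta+1+\frac1{b_+},\qquad\frac{I_-}{I_+}=r\sqrt{\frac{b_++1}{b_-+1}}\ge1. \tag{A1}$$

At fixed $b_+$, the quantities $I_-/I_+$, $b_-$ and $\delta$ all increase with $r$, so a violation would persist at larger $r$. It suffices to take $r=10$, where $2\delta-1=7/11$.

- If $b_-\le10$, then $b_+<1.42$ and $(7/11-1/b_-)/\sqrt{b_-}<0.196$. The left side of Eq. (A1) is below $3.1$ and the right side is above $3.3$.
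- If $b_-\ge10$, then $b_+\le b_-/10+0.42$. The square of the left side is below $4.05+58/b_-$. The square of the right side is above $6.9+36/b_-$, which is larger.

Thus $\chi(0)>0$.

## Appendix B: Estimates at unitarity

Set $\mu=1$. For $6.6\le r\le6.7$ we have $47.46^\circ<\vartheta<47.76^\circ$, $0.7368<\delta<0.7403$ and $0.6723<c<0.6761$.

Define $x_n>0$ and $|v_n|<\pi/2$ by $\omega_n-ih=\sinh(x_n-iv_n)$. Equivalently, $\omega_n=\sinh x_n\cos v_n$ and $h=\cosh x_n\sin v_n$. Then $\kappa_\pm=\sqrt{2/(1\pm\delta)}\cosh[(x_n-iv_n)/2\pm i\pi/4]$, and hence

$$S_n\equiv\frac{cs_n}2=\sinh\frac{x_n+i(\vartheta-v_n)}2,\qquad c\kappa_+\kappa_-=\cosh(x_n-iv_n).$$

It follows that

$$|S_n|^2=\frac{\cosh x_n-\cos(\vartheta-v_n)}2,\qquad\tan\theta_n=\frac{\tan[(\vartheta-v_n)/2]}{\tanh(x_n/2)}. \tag{B1}$$

The $n$th terms of $\gamma$ and $\beta$ have the signs of $\cos3\theta_n$ and $\cos(3\theta_n-\psi_n)$, respectively, where $\tan\psi_n=\tanh x_n\tan v_n$.

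As coordinates we use $u=\tanh(x_0/2)$ and $\theta_0$, in the rectangle

$$1/3\le u\le1/2,\qquad30^\circ\le\theta_0\le33^\circ.$$

With $\lambda=\tan\theta_0$ we have $v_0=\vartheta-2\arctan\lambda u$, which gives the following enclosures.

| $u$ | $v_0$ | $h$ | $\omega_0=\pi T$ |
|---|---|---|---|
| $1/3$ | $23.0^\circ$–$26.0^\circ$ | 0.488–0.548 | 0.674–0.691 |
| $0.45$ | $14.8^\circ$–$18.7^\circ$ | 0.387–0.483 | 1.069–1.091 |
| $1/2$ | $11.4^\circ$–$15.6^\circ$ | 0.331–0.448 | 1.284–1.307 |

As $u$ increases, $v_0$ decreases and $\omega_0$ increases. The field $h$ decreases, because

$$\partial_u\ln h=\frac{4u}{1-u^4}-\frac{2\lambda\cot v_0}{1+\lambda^2u^2}<2.14-2.18.$$

In particular, $H=h-\delta<0$ and $0.21<T<0.42$ throughout the rectangle.

**Higher frequencies.** For $n\ge1$ let $\sigma=1/\cosh x_n\le(1+9\omega_0^2)^{-1/2}$. Then $\sigma<0.444$ and $v_n=\arcsin h\sigma<14.1^\circ$. Eq. (B1) gives

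$$\ln\frac{\tan\theta_n}{\tan(\vartheta/2)}=\operatorname{artanh}\sigma-\int_0^{v_n}\frac{dv}{\sin(\vartheta-v)}. \tag{B2}$$

The integrand is convex, so the trapezoidal rule bounds the integral by $1.6\,v_n<\sigma$. Expression (B2) is therefore positive.

It is also at most $\operatorname{artanh}\sigma-h\sigma/\delta$, which is convex in $\sigma$. For $u\le0.45$ we use $h\ge0.387$. For $u\ge0.45$ we use $h\ge0.331$ and $\sigma<0.298$. In both cases the bound is below $0.25$, whereas $\ln[\tan30^\circ/\tan(\vartheta/2)]>0.26$. Thus

$$\vartheta/2<\theta_n<30^\circ\qquad(n\ge1). \tag{B3}$$

**Sign of $\beta$.** The terms with $n\ge1$ are positive by Eq. (B3), since $0<\psi_n<v_n$. For $n=0$,

$$\tan\psi_0\ge h\,\frac{\sinh x_0}{\cosh^2x_0}\ge0.331\times0.48>\tan9^\circ.$$

Hence $0<3\theta_0-\psi_0<90^\circ$, and $\beta>0$ in the whole rectangle.

**Sign of $\gamma$.** On the edge $\theta_0=30^\circ$, Eq. (B3) gives $\gamma>0$. On the edge $\theta_0=33^\circ$ it gives $\gamma<0$, provided that

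$$\cos(3\vartheta/2)\sum_{n\ge1}|S_0/S_n|^3<\sin9^\circ. \tag{B4}$$

For $n\ge1$ we have $2|S_n|^2\ge\sqrt{1+\omega_n^2}-0.84$. We keep the term $n=1$ and bound the others by the integral of the convex function $[2/(\omega-0.84)]^{3/2}$. With $\zeta=1/\omega_0$ this gives

$$\omega_0^{3/2}\sum_{n\ge1}|S_n|^{-3}\le\Big(\frac{2}{\sqrt{9+\zeta^2}-0.84\zeta}\Big)^{3/2}+\frac{2^{3/2}}{\sqrt{4-0.84\zeta}}.$$

In our range the right side increases with $\zeta$. It is below $2.64$ for $u\le0.45$ and below $2.37$ for $u\ge0.45$.

The ratio $|S_0|^2/\omega_0=u(1+\lambda^2)/[2(1+\lambda^2u^2)\cos v_0]$ increases with $u$, because $(1-\lambda^2u^2)/u>2\lambda\tan v_0$. On the same two intervals it is below $0.312$ and $0.334$. With $\cos(3\vartheta/2)<0.323$, the left side of Eq. (B4) is below $0.15$ in both cases, while $\sin9^\circ>0.156$.

**Sign of $\alpha$.** We use Eq. (10) with $\ln(\pi/2e^{\gamma_E})=-0.1256\ldots$ and $\mathbb E[X+y]_+=\ln(1+e^y)$.

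On the edge $u=1/3$ we have $T<0.22$, $0<y<1.18$, $t_-<0.848$ and $t_+<0.127$. The bound $W(t)\le0.307+[t]_+/4$ gives

$$4\pi^2\alpha<-1.117-0.125+0.262+0.614+0.308+0.023<0.$$

The terms are, in order, $\ln(T/c)$, the constant, $U(y)$, twice $0.307$, and the heavy and light averages of $[t]_+/4$.

On the edge $u=1/2$ we have $T>0.4087$, $0.69<y<1.01$, $1.55<t_-<1.602$ and $t_+<0.24$. Here we use

$$W(t)\ge0.297-\tfrac13[-t]_++0.06\min([t]_+,3)+0.14\min([t]_+,8).$$

For $t\le-1$, where $W$ is convex, this follows from the tangent at $t=-3/2$. For $t\ge-1$, where $W$ is concave and increasing, it follows from the values at $t=-1,0,3,8$. We obtain

$$4\pi^2\alpha>-0.504-0.126+0.092+0.594-0.323+0.313>0.$$

The last two terms are the negative parts for both species and the positive parts for the heavy species.

**Conclusion.** The zero set of $\alpha$ separates the edges $u=1/3$ and $u=1/2$. It therefore contains a compact connected set joining the other two edges. On this set $\gamma$ takes both signs, so it has a zero that is a limit of points with $\gamma<0$. This zero is a Lifshitz point.

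For $n\ge1$ we have $f_n(0)>0$ and $|S_n|^2>0.6>|S_0|^2$. Eq. (11) then bounds $\sum_nf_n(p)$ from below by a positive multiple of $p^2$ on bounded intervals. Together with Eqs. (3) and (5), this proves regularity.

## Appendix C: Estimates for general pairing fields

### 1. Proof of Eq. (16)

In real space, the $j$th term of Eq. (1) is

$$\int dK_j\,\Big\langle\prod_{i=1}^jD_{\mathbf d_i}(\mathbf x+\mathbf z_i)\Big\rangle,$$

where $dK_j$ is the product of the $2j$ propagators, summed over frequency and integrated over relative positions. It is real, because opposite frequencies give conjugate propagators. It is also invariant under rotations and inversion.

Since $T>0$, we have $|G_\pm(x)|\le Ce^{-b_\omega x}/x$ with $b_\omega\gtrsim\sqrt{1+|\omega|}$. Let $\ell$ be the length of the loop. Half of the exponential decay absorbs any fixed power of $\ell$, so

$$\int|dK_j|\,(1+\ell)^{10}\le C^j\sum_\omega\int\frac{d\mathbf k}{(k^2+b_\omega^2/4)^{2j}}\le C'^{\,j}\qquad(j\ge2). \tag{C1}$$

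This proves convergence of Eq. (1). With $\mathbf R=\sum_i\mathbf d_i$ we have $c_j(k)=\int dK_j\,\sin(kR)/kR$, which gives the stated bounds on $c_j$.

The $j$th term is real. Inversion combined with complex conjugation therefore lets us replace the average by

$$\mathcal S(\{\mathbf z_i\})=\frac12\Big\langle\prod_iD_{\mathbf d_i}(\mathbf x+\mathbf z_i)+\prod_iD_{\mathbf d_i}(\mathbf x-\mathbf z_i)\Big\rangle.$$

If all $d_i$ and $z_i$ are $O(\ell)$, then

$$|\mathcal S(\{\mathbf z_i\})-\mathcal S(\{0\})|\le Cj^2\epsilon^{2j-4}(1+\ell)^{10}\mathcal D^2. \tag{C2}$$

To see this, telescope each product twice. Every term with two differences obeys the bound by the Cauchy-Schwarz inequality. The terms with one difference combine by means of

$$\langle(\tau_{\mathbf z}D+\tau_{-\mathbf z}D)\,F\rangle=-\langle\tau_{\mathbf z}D\,\tau_{\mathbf z}F\rangle,$$

where $F$ is the product of the other bilinears. They are thus also quadratic in the differences.

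Eq. (C2) allows us to move the bilinears at a cost of order $\mathcal D^2$. We first place them end to end. With $\mathbf R_i=\mathbf d_1+\dots+\mathbf d_i$ and $\mathbf R_0=0$, their product becomes

$$\prod_{i=1}^j\Delta(\mathbf x+\mathbf R_i)\Delta^*(\mathbf x+\mathbf R_{i-1})=D_{\mathbf R}(\mathbf x+\mathbf R/2)\prod_{i=1}^{j-1}D_{\mathbf 0}(\mathbf x+\mathbf R_i).$$

The reflected product regroups in the same way, with opposite shifts. We now use Eq. (C2) again to move all the factors $D_{\mathbf 0}=\rho$ to $\mathbf x$. This leaves

$$\tfrac12\big\langle\rho^{j-1}[\Delta^*(\mathbf x)\Delta(\mathbf x+\mathbf R)+\Delta(\mathbf x)\Delta^*(\mathbf x-\mathbf R)]\big\rangle.$$

Integration with $dK_j$ gives $\langle\rho^{j-1}\mathrm{Re}\,\Delta^*c_j(|\nabla|)\Delta\rangle$. By Eq. (C1), the errors add up to at most $C\mathcal D^2$ for small $\epsilon$.

### 2. Proof of Eq. (17)

**Removing short wavelengths.** Apply to $\Delta$ a smooth Fourier cutoff that equals one for $k\le\Lambda/2$ and zero for $k\ge\Lambda$. The resulting field is bounded by $C\epsilon$ and differs from $\Delta$ by at most $C\Lambda^{-2}\sqrt{\mathcal K}$ in norm. The norms of $w$ and $\tau_{\mathbf z}D_{\mathbf d}$ thus change by at most $C\epsilon\Lambda^{-2}\sqrt{\mathcal K}$.

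We may therefore assume that $\Delta$ contains only wavenumbers $k\le\Lambda$. Then $\phi=(-\nabla^2-q_0^2)\Delta$ obeys $\|\phi\|\le\sqrt{\mathcal K}$. We also have $|\nabla\Delta|\le C\Lambda\epsilon$, $\|\nabla\rho\|\le2\Lambda\|w\|$ and $\|\nabla^2\rho\|\le4\Lambda^2\|w\|$.

**Curvature of the phase.** Consider the matrix $B_{il}=\Delta\partial_i\partial_l\Delta-\partial_i\Delta\,\partial_l\Delta$. Let

$$[F]=\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4}F\,\Delta_{\mathbf k_1}\Delta_{\mathbf k_2}\Delta^*_{\mathbf k_3}\Delta^*_{\mathbf k_4},$$

with quasiperiodic fields treated as limits of finite sums. Put $\mathbf p=\mathbf k_1-\mathbf k_2$ and $\mathbf p'=\mathbf k_3-\mathbf k_4$. Then $\|B\|^2=\frac14[(\mathbf p\cdot\mathbf p')^2]$ and $\|\nabla^2\rho\|^2=\frac1{16}[|\mathbf p-\mathbf p'|^4]$. Symmetrizing in the sign of $\mathbf p'$ gives

$$\|\nabla^2\rho\|^2=\|B\|^2+\tfrac14[p^2p'^2]+\tfrac1{16}[(p^2-p'^2)^2]. \tag{C3}$$

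The term $[p^2p'^2]$ is a squared norm. With $V=k_1^2-k_3^2$ and $V'=k_4^2-k_2^2$, the last term equals $\frac12([V^2]-[VV'])$, where

$$[VV']=\|\phi\Delta^*-\phi^*\Delta\|^2,\qquad[V^2]=-2\,\mathrm{Re}\,\langle\phi^*(2\nabla\rho\cdot\nabla\Delta+\Delta\nabla^2\rho)\rangle.$$

These are bounded in modulus by $C\epsilon^2\mathcal K$ and $C\epsilon\Lambda^2\|w\|\sqrt{\mathcal K}$, respectively. Hence

$$\|B\|\le C(\Lambda^2\|w\|+\epsilon\sqrt{\mathcal K}). \tag{C4}$$

We now bound $\tau_{\mathbf z}D_{\mathbf d}(\mathbf x)$ pointwise. It involves the field at the corners of the parallelogram $\Pi=\{\mathbf x+s\mathbf z+t\mathbf d:0\le s\le1,\ |t|\le\frac12\}$. There are two cases.

**Case 1: $|w|<\rho_0/2$ on $\Pi$.** Here $\ln\Delta$ is well defined and $\partial_i\partial_l\ln\Delta=B_{il}/\Delta^2$. The change in the phase of $D_{\mathbf d}$ is the imaginary part of $\iint ds\,dt\,\mathbf z\cdot B\mathbf d/\Delta^2$. Treating modulus and phase separately, we find

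$$|\tau_{\mathbf z}D_{\mathbf d}(\mathbf x)|\le C\sum_\pm|\tau_{\mathbf z}\rho(\mathbf x\pm\mathbf d/2)|+C|\mathbf d||\mathbf z|\iint ds\,dt\,|B(\mathbf x+s\mathbf z+t\mathbf d)|.$$

The right side has norm at most $C|\mathbf z|(\Lambda\|w\|+|\mathbf d|\,\|B\|)$.

**Case 2: $|w|\ge\rho_0/2$ somewhere on $\Pi$.** This includes $\rho_0=0$ and any zeros of $\Delta$ on $\Pi$. We use Peetre's maximal function [19],

$$\hat w(\mathbf x)=\sup_{\mathbf y}\frac{|w(\mathbf x+\mathbf y)|}{(1+\Lambda y)^2}.$$

A band-limited function equals its convolution with a rapidly decaying kernel of width $1/\Lambda$. Applied to $w$, this gives

$$\hat w(\mathbf x)^2\le C\Lambda^3\int d\mathbf y\,\frac{w(\mathbf x+\mathbf y)^2}{(1+\Lambda y)^4},$$

so that $\|\hat w\|\le C\|w\|$.

Let $Z=1+d+z$. In the present case $\rho_0\le2Z^2\hat w(\mathbf x)$, and therefore

$$|\Delta(\mathbf x+\mathbf y)|^2\le3Z^2(1+\Lambda y)^2\hat w(\mathbf x)\qquad\text{for all }\mathbf y.$$

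The convolution formula gives the same bound for $|\nabla\Delta|^2$, with an extra factor $C\Lambda^2$. Integrating $\nabla D_{\mathbf d}$ along $\mathbf z$ yields $|\tau_{\mathbf z}D_{\mathbf d}(\mathbf x)|\le C\Lambda Z^5\hat w(\mathbf x)$.

Adding the bounds for the two cases and using Eq. (C4) proves Eq. (17).
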